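# A Short Proof that Regular Separability and Intersection Emptiness are Independent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two languages are *regularly separable* if some regular language contains the first and avoids the second. Thinniyam and Zetzsche showed that, for classes closed under rational transductions, either of regular separability and intersection emptiness can be decidable while the other is not. Their proof relies on results about reset vector addition systems and higher-order pushdown automata.

We give a short proof that uses different classes and only textbook facts. One half is a search that ends within three rounds, and the other is a pumping argument. The result is also stronger, because in both halves the two input languages come from the same class. This provides the symmetric example that Thinniyam and Zetzsche asked for.

## 1 Introduction

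Given languages $K$ and $L$, *intersection emptiness* asks whether they are disjoint. *Regular separability* asks whether a finite automaton can certify this, by accepting every word of $K$ and no word of $L$.

For the usual models of infinite-state systems, the two problems have the same status. Regular separability is undecidable for context-free languages [14] and one-counter languages [3]. It is decidable for Parikh automata [2] and vector addition systems [8]. Intersection emptiness behaves the same way in each case. Visibly pushdown languages are an exception [10], but they do not form a *full trio*, that is, a class effectively closed under rational transductions. It was conjectured in [4] that, under mild conditions, the two problems agree on full trios.

Thinniyam and Zetzsche [15, Theorems 4.1 and 5.2] gave counterexamples in both directions. Recent work [11] still lists these as the only exceptions. Their first example uses decidability of coverability and undecidability of boundedness for reset vector addition systems [5]. It also needs a decision procedure for a fragment of Presburger arithmetic extended with predicates defined by such systems. Their second example uses decidability of finiteness for higher-order pushdown languages [6] and a higher-order automaton that converts binary to unary. That example draws its two inputs from different classes, and the authors ask for a simpler, symmetric one [15, Section 6].

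**Contribution.** We prove the independence theorem of [15], with its closure and decidability side conditions, in the following symmetric form.

**Theorem 1.1.** *There are full trios $\mathcal C_1$ and $\mathcal C_2$, defined by machine models and with decidable emptiness and membership, such that:*

1. *for two languages from $\mathcal C_1$, intersection emptiness is decidable and regular separability is undecidable;*
2. *for two languages from $\mathcal C_2$, regular separability is decidable and intersection emptiness is undecidable.*

The simplification comes from replacing the example classes of [15], after which none of the machinery above is needed. Both new classes consist of automata that increment counters and finally test them against a predicate.

- For $\mathcal C_1$, the predicate is a Presburger set cut off at the running time of a Turing machine. A search for a common word can ignore the cutoff until it runs into it, and at that moment it learns the cutoff exactly.
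- For $\mathcal C_2$, the predicate contains arbitrarily long intervals. If this holds for *both* inputs, there is only one candidate separator to test.

Several ideas are taken from [15]: the machine model, making separability express finiteness, using a set that meets every arithmetic progression, and encoding context-free languages as sets of numbers. In particular, Lemma 5.4 is a variant of [15, Lemma 4.5]. With several counters, the model is essentially the generalization of Parikh automata [9] studied in [2]. The search in Lemma 4.4 follows the pattern of counterexample-guided refinement [1]. No result of these papers is used in the proofs.

## 2 Preliminaries

We write $\mathbb N=\{0,1,2,\dots\}$ and denote the empty word by $\varepsilon$. As in [15], a *language class* is a collection of languages equipped with finite descriptions, and algorithms receive these descriptions as input.

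A *transducer* is a finite automaton whose edges carry an input and an output, each a letter or $\varepsilon$. It defines a *rational transduction* $T$, and $TL$ is the set of outputs of accepting paths whose input lies in $L$. A class is a *full trio* if, from a transducer for $T$ and a description of $L$, one can compute a description of $TL$ in the class.

We consider two problems for a class $\mathcal C$.

**Problem 2.1** (Intersection Emptiness, $\mathsf{IE}(\mathcal C)$).
*Input:* Languages $K,L\subseteq\Sigma^*$ from $\mathcal C$.
*Question:* Are $K$ and $L$ disjoint?

**Problem 2.2** (Regular Separability, $\mathsf{RS}(\mathcal C)$).
*Input:* Languages $K,L\subseteq\Sigma^*$ from $\mathcal C$.
*Question:* Does some regular language $R$ satisfy $K\subseteq R\subseteq\Sigma^*\setminus L$?

A *Presburger set* is a subset of $\mathbb N^d$ given by a first-order formula over $(\mathbb N,+,<,0,1)$. Beyond basic automata theory, we use the following classical facts.

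- **Presburger's theorem** [13]. Emptiness and membership are decidable for Presburger sets. Hence an element of a nonempty Presburger set can be found by enumeration.
- **Parikh's theorem** [12]. The vectors of letter counts of the words accepted by a finite automaton form a Presburger set, and a formula for it can be computed.
- **Two undecidable problems** [7]. It is undecidable whether a deterministic Turing machine halts on the empty input, and whether two context-free languages over $\{\mathtt 0,\mathtt 1\}$ are disjoint.

## 3 Automata with Incrementing Counters

**Definition 3.1.** An *incrementing automaton* $\mathcal A$ with $d\ge0$ counters is a nondeterministic finite automaton in which each edge reads a letter or $\varepsilon$ and carries a vector from $\{0,1\}^d$. A *run* is a path from the initial state to a final state. Its *value* is the sum of the vectors on its edges. We write $V(\mathcal A)$ for the set of values of runs. For a *predicate* $P\subseteq\mathbb N^d$, let
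$$\mathsf L(\mathcal A,P)=\{w \mid \text{some run of $\mathcal A$ reads $w$ and has its value in $P$}\}.$$
For a class $\mathcal P$ of finitely described predicates, $\mathcal I(\mathcal P)$ is the class of languages $\mathsf L(\mathcal A,P)$ with $P\in\mathcal P$. Such a language is described by $\mathcal A$ and a description of $P$.

**Lemma 3.2.** *Every class $\mathcal I(\mathcal P)$ is a full trio.*

*Proof.* Run $\mathcal A$ and a transducer for $T$ side by side. An edge of $\mathcal A$ that reads a letter is taken jointly with a transducer edge having that letter as input. Edges with input $\varepsilon$, in either machine, are taken alone. The combined edge reads the output of the transducer ($\varepsilon$ if it does not move) and carries the vector of $\mathcal A$ (zero if it does not move). The resulting automaton $\mathcal A'$ satisfies $\mathsf L(\mathcal A',P)=T\,\mathsf L(\mathcal A,P)$. ∎

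**Lemma 3.3.** *The set $V(\mathcal A)$ is Presburger, and a formula for it can be computed.*

*Proof.* The runs form a regular language over the alphabet of edges, and the value of a run is a linear function of its edge counts. Apply Parikh's theorem. ∎

Let $\mathcal A\times\mathcal B$ be the usual product automaton, which synchronizes on letters and keeps the counters of both factors. It has a run on $w$ with value $(x,y)$ exactly when $\mathcal A$ and $\mathcal B$ have runs on $w$ with values $x$ and $y$, respectively. Therefore
$$\mathsf L(\mathcal A,P)\cap\mathsf L(\mathcal B,Q)=\emptyset\iff V(\mathcal A\times\mathcal B)\cap(P\times Q)=\emptyset. \tag{1}$$

**Remark 3.4.** Each of our two predicate classes contains the trivial predicate $\mathbb N^d$, so $\mathcal I(\mathcal P)$ effectively contains the regular languages. When one input is regular, separability is the same as disjointness. An algorithm for either $\mathsf{IE}$ or $\mathsf{RS}$ thus decides emptiness (test against $\Sigma^*$) and membership (test against $\{w\}$). Together with Lemma 3.2, this reduces Theorem 1.1 to Theorems 4.2 and 5.2.

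## 4 Decidable Intersection with Undecidable Separability

For a deterministic Turing machine $M$, let $t(M)\in\mathbb N\cup\{\infty\}$ be the number of steps it makes on the empty input.

**Definition 4.1.** A *clocked predicate* is described by a Presburger set $S\subseteq\mathbb N^2$ and a deterministic Turing machine $M$. It is the set
$$\mathrm{clk}(S,M)=\{(m,n)\in S\mid m<t(M)\}.$$
Let $\mathsf{Clk}$ be the class of clocked predicates, and let $\mathcal C_1=\mathcal I(\mathsf{Clk})$.

A machine that never halts turns every Presburger subset of $\mathbb N^2$ into a clocked predicate.

**Theorem 4.2.** *$\mathsf{RS}(\mathcal C_1)$ is undecidable and $\mathsf{IE}(\mathcal C_1)$ is decidable.*

The next two lemmas prove the two claims.

**Lemma 4.3.** *$\mathsf{RS}(\mathcal C_1)$ is undecidable.*

*Proof.* Take an automaton that reads $\mathtt a^*\mathtt b^*$ and counts the two letters. Given $M$, it yields descriptions in $\mathcal C_1$ of
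$$K=\{\mathtt a^n\mathtt b^n\mid n<t(M)\}\qquad\text{and}\qquad L=\{\mathtt a^m\mathtt b^n\mid m\ne n\}.$$
If $M$ halts, then $K$ is finite and is itself a regular separator. If $M$ does not halt, every separator $R$ satisfies $R\cap\mathtt a^*\mathtt b^*=\{\mathtt a^n\mathtt b^n\mid n\in\mathbb N\}$, so it is not regular. Hence $K$ and $L$ are regularly separable exactly when $M$ halts. ∎

**Lemma 4.4.** *$\mathsf{IE}(\mathcal C_1)$ is decidable.*

*Proof.* Let the inputs be $\mathsf L(\mathcal A_i,P_i)$ with $P_i=\mathrm{clk}(S_i,M_i)$ for $i=1,2$. Compute the Presburger set $V=V(\mathcal A_1\times\mathcal A_2)$ by Lemma 3.3. By (1), we must decide whether $V$ meets $P_1\times P_2$.

Given $u=(m,n)\in S_i$, we can test whether $u\in P_i$ by simulating $M_i$ for $m$ steps. If the test fails, we have seen $M_i$ halt. We then know $t(M_i)$, and so we have a Presburger formula for $P_i$ itself. Now proceed as follows.

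1. If $V\cap(S_1\times S_2)$ is empty, answer "disjoint". Otherwise, find an element $(u_1,u_2)$ of it.
2. If $u_1\in P_1$ and $u_2\in P_2$, answer "not disjoint".
3. Otherwise, pick $i$ with $u_i\notin P_i$. Replace $S_i$ by $P_i$, using the formula just obtained, and return to step 1.

We have $P_i\subseteq S_i$ throughout, so both answers are correct. Once $S_i=P_i$, the test for $i$ cannot fail again. The procedure therefore stops within three rounds. ∎

**Remark 4.5.** Every clocked predicate is Presburger as a set, but a formula for it cannot be computed from $(S,M)$. This is why Lemma 4.3 is consistent with decidable separability for Parikh automata [2]. The hard instances in [15, Section 4] have the same feature. They are initial segments of $\{\mathtt a^{2^n}\mid n\in\mathbb N\}$, cut off at the possibly infinite bound of a reset vector addition system.

## 5 Decidable Separability with Undecidable Intersection

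Let $\mathrm{bin}(x)$ be the binary expansion of $x$ without leading zeros, where $\mathrm{bin}(0)=\mathtt 0$.

**Definition 5.1.** A *padded predicate* is described by a context-free language $K\subseteq\{\mathtt 0,\mathtt 1\}^*$ and a word $u\in\mathtt 1\{\mathtt 0,\mathtt 1\}^*$. It is the set
$$\mathrm{pad}(K,u)=\{x\in\mathbb N\mid \mathrm{bin}(x)\in K\text{ or }\mathrm{bin}(x)\text{ begins with }u\}.$$
Let $\mathsf{Pad}$ be the class of padded predicates, and let $\mathcal C_2=\mathcal I(\mathsf{Pad})$.

Membership in a padded predicate is decidable, and $K=\{\mathtt 0,\mathtt 1\}^*$ gives the predicate $\mathbb N$.

**Theorem 5.2.** *$\mathsf{IE}(\mathcal C_2)$ is undecidable and $\mathsf{RS}(\mathcal C_2)$ is decidable.*

We begin with undecidability.

**Lemma 5.3.** *$\mathsf{IE}(\mathcal C_2)$ is undecidable.*

*Proof.* Given context-free languages $K_1,K_2\subseteq\{\mathtt 0,\mathtt 1\}^*$, let
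$$P=\mathrm{pad}(\mathtt{11}K_1,\mathtt{100})\qquad\text{and}\qquad Q=\mathrm{pad}(\mathtt{11}K_2,\mathtt{101}).$$
No word begins with two of $\mathtt{11}$, $\mathtt{100}$ and $\mathtt{101}$. So the expansions of the numbers in $P\cap Q$ are exactly the words in $\mathtt{11}(K_1\cap K_2)$. An automaton that counts its input letters gives descriptions in $\mathcal C_2$ of $\{\mathtt a^x\mid x\in P\}$ and $\{\mathtt a^x\mid x\in Q\}$. These languages are disjoint exactly when $K_1$ and $K_2$ are. ∎

A set $P\subseteq\mathbb N$ is *thick* if it contains arbitrarily long intervals. A thick set meets every progression $x+c\mathbb N$ with $c\ge1$. Every padded predicate is thick, since the words in $u\{\mathtt 0,\mathtt 1\}^j$ represent $2^j$ consecutive numbers.

For $P\subseteq\mathbb N$ and $k\in\mathbb N$, put
$$P^{(k)}=P\cup\{k,k+1,k+2,\dots\}.$$
The language $\mathsf L(\mathcal A,P^{(k)})$ contains $\mathsf L(\mathcal A,P)$. It is regular, because a finite automaton can track the counter up to the threshold $k$. Building this automaton only requires knowing which of $0,\dots,k-1$ lie in $P$.

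We use one pumping fact.

> $(*)$ In an automaton with $n$ states, a path that increments a counter at least $n$ times contains a cycle that increments this counter.

Indeed, among the first state of the path and the states reached just after the first $n$ increments, two coincide.

**Lemma 5.4.** *Let $P$ be thick and let $R$ be a regular language disjoint from $\mathsf L(\mathcal A,P)$. Then $R$ is disjoint from $\mathsf L(\mathcal A,P^{(k)})$ for all sufficiently large $k$.*

*Proof.* Let $\mathcal F$ be a finite automaton for $R$, viewed as having no counters, and let $k$ be at least the number of states of $\mathcal A\times\mathcal F$. By assumption, no run of this product has its value in $P$. If a run had a value $x\ge k$, then repeating the cycle from $(*)$ would give all values in $x+c\mathbb N$ for some $c\ge1$. One of these lies in $P$, a contradiction. So no run has its value in $P^{(k)}$. ∎

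When both predicates are thick, the threshold can be fixed in advance.

**Lemma 5.5.** *Let $P,Q\subseteq\mathbb N$ be thick, and let $n$ be the number of states of $\mathcal A\times\mathcal B$. Then $\mathsf L(\mathcal A,P)$ and $\mathsf L(\mathcal B,Q)$ are regularly separable if and only if*
$$\mathsf L\bigl(\mathcal A,P^{(n^2)}\bigr)\cap\mathsf L\bigl(\mathcal B,Q^{(n^2)}\bigr)=\emptyset. \tag{2}$$

*Proof.* If (2) holds, then $\mathsf L(\mathcal A,P^{(n^2)})$ is a regular separator.

Conversely, let $R$ be a regular separator. Apply Lemma 5.4 to $\mathsf L(\mathcal A,P)$ with the complement of $R$, and to $\mathsf L(\mathcal B,Q)$ with $R$. This gives a $k$ with $\mathsf L(\mathcal A,P^{(k)})\subseteq R$ and $\mathsf L(\mathcal B,Q^{(k)})\cap R=\emptyset$. By (1),
$$\text{no run of $\mathcal A\times\mathcal B$ has its value in }P^{(k)}\times Q^{(k)}. \tag{3}$$

Suppose (2) fails. Then some run $\rho$ of $\mathcal A\times\mathcal B$ has a value $(x,y)\in P^{(n^2)}\times Q^{(n^2)}$. By (3), this value is not in $P\times Q$. By symmetry we may assume $y\notin Q$, so that $y\ge n^2$.

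*Case $x\ge n$.* By $(*)$, the run $\rho$ contains a cycle that increments the first counter and a cycle that increments the second. Inserting $k$ extra copies of each makes both counters at least $k$. This contradicts (3).

*Case $x<n$.* Then $x<n^2$, so $x\in P$. Deleting the $x$ edges that increment the first counter splits $\rho$ into at most $n$ subpaths. Together they increment the second counter at least $n^2-x>n(n-1)$ times, so one of them does so at least $n$ times. By $(*)$, it contains a cycle that increments the second counter and leaves the first unchanged. Inserting $k$ extra copies of this cycle into $\rho$ gives a value $(x,y')$ with $x\in P$ and $y'\ge k$. This again contradicts (3). ∎

**Lemma 5.6.** *$\mathsf{RS}(\mathcal C_2)$ is decidable.*

*Proof.* Padded predicates are thick, so Lemma 5.5 applies. Since their membership problem is decidable, we can build finite automata for the two languages in (2) and test them for disjointness. ∎

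This proves Theorem 5.2. By Remark 3.4, Theorem 1.1 follows.

## 6 Conclusion

We have obtained both directions of the independence theorem from one machine model, with a single full trio for each direction.

The two examples hide undecidable information in different places. A clocked predicate hides only whether its cutoff exists. Separability can depend on this, whereas a search for one common word either succeeds, fails even without the cutoff, or discovers the cutoff. A thick predicate can hide information in its individual elements, and intersection detects it. But all its ultimately periodic supersets are cofinite, and separability depends only on its elements below $n^2$.

Like the examples of [15], our classes were designed for this purpose. They do not explain why the two problems agree on the models that arise in verification, a question raised again in [11].
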